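# A Fully Abstract Embedding of Linear-Time Temporal Types into Contextual Modal Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies' calculus $\lambda_\bigcirc$ leaves the free variables of code implicit, whereas contextual modal types list them. Murase, Nishiwaki and Igarashi gave a type-preserving translation from the two-level fragment of $\lambda_\bigcirc$ into $\lambda_{\forall[]}$, their calculus with polymorphic contexts. They left preservation of semantics open.

We embed $\lambda_\bigcirc$ with any number of levels into $\lambda_{\forall[]}$, with natural numbers and iteration on both sides. The embedding preserves types, commutes with every stage of code generation, and is fully abstract. Full abstraction needs a new construction, since the earlier translation can send $\beta$-equal programs to distinguishable terms. We also prove that no compositional, code-preserving embedding exists once polymorphic contexts are removed from the target.

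**Keywords:** Contextual modal types, Linear-time temporal types, Full abstraction, Polymorphic contexts

## 1 Introduction

A staged program builds code that is run later, and it often does so under binders of that code. Its type system must therefore account for code with free variables. In $\lambda_\bigcirc$ [3], code of type $\bigcirc A$ may mention any next-stage variable in scope. In contextual modal type theory [11], code of type $[C\vdash T]$ may mention only the variables listed in $C$.

Murase, Nishiwaki and Igarashi [10] extended a contextual calculus $\lambda_{[]}$ with quantification over contexts, obtaining $\lambda_{\forall[]}$. Their embedding theorem says that the two-level fragment of $\lambda_\bigcirc$ translates into $\lambda_{\forall[]}$ with types preserved. They also support, by examples of failed translations, a hypothesis of Davies that context polymorphism is needed for this purpose.

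Two recent results build on that translation. Murase and Maniwa [9] treat all levels and preserve types, but their target uses classifiers in place of contextual types. Chen et al. [2] compile a two-level language with classifiers and references into a contextual calculus with first-class substitutions, and prove that the same code is generated. Neither result concerns the equivalence of program components.

**Our contributions.** We add the natural numbers and iterator of Gödel's System T to both calculi, so that programs have observable results. The target needs no other extension.

- For every $L$, we translate the programs of $\lambda_\bigcirc$ that use levels $0,\dots,L$ into $\lambda_{\forall[]}$. The translation preserves types and commutes with each stage of execution. The last-stage code is identical in the two calculi (Theorems 1 and 2).
- We prove that the translation is **fully abstract at all types**: two programs are contextually equivalent exactly when their translations are (Theorem 3). Target contexts are unrestricted, so they may run code and instantiate contexts impredicatively. The translation of [10] lacks this property (Proposition 1).
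- We exhibit a two-level generator that no program of $\lambda_{[]}$ can imitate (Theorem 4). This proves Davies' hypothesis in the sense that $\lambda_{[]}$ admits no compositional translation preserving generated code.

**Organization of the paper.** Section 2 explains the ideas informally and Section 3 recalls the calculi. Section 4 defines the embedding, Section 5 proves full abstraction, and Section 6 proves the lower bound. Sections 7 and 8 discuss related work and remaining questions. Lemmas not proved in the text are proved in the Appendix.

## 2 Motivation

### 2.1 Explicit Contexts Reveal Too Much

Let $f:\bigcirc\mathsf{nat}\to\bigcirc\mathsf{nat}$ and $z:\bigcirc\mathsf{nat}$. The following terms differ by one $\beta$-step inside code:

$$H_1=\lambda f.\lambda z.\,\mathsf{next}\big((\lambda y.\,\mathsf{prev}(f\,(\mathsf{next}\,y)))\,(\mathsf{prev}\,z)\big),$$

$$H_2=\lambda f.\lambda z.\,\mathsf{next}\big(\mathsf{prev}(f\,(\mathsf{next}(\mathsf{prev}\,z)))\big).$$

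A function in $\lambda_\bigcirc$ can place its code argument inside larger code. A function on contextual types can also substitute for the variables of that argument. Let $z$ be the code of a variable $x$, and let $f$ replace $x$ by $1$. Then $H_1$ builds $(\lambda y.y)\,x$, while $H_2$ builds $1$.

### 2.2 Duplicating the Context

A function of type $\forall\delta.[C,\delta\vdash T]\to[C,\delta\vdash T]$ can substitute for the variables in $C$, but it must treat $\delta$ uniformly. We therefore call it with $\delta:=C$, let the argument use only the second copy of $C$, and identify the two copies in the result. This renaming leaves no redex in the code that is built. A *guard* performs it hereditarily, at every type and level.

### 2.3 Code with Many Live Variables

Put $\tau=\mathsf{nat}\to\mathsf{nat}$, and let $g:(\tau\to\tau)\to\tau$ and $x_i:\tau$. Consider

$$t_n=\lambda g.\,g(\lambda x_1.\,g(\lambda x_2.\cdots g(\lambda x_n.\,\lambda y.\,x_1(x_2(\cdots(x_n\,y))))\cdots)).$$

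A short program of $\lambda_\bigcirc$ generates $t_n$ from $n$. The innermost abstraction has $n$ separate connections to its surroundings. We will see that evaluation in $\lambda_{[]}$ never increases this number, so no single program of $\lambda_{[]}$ generates every $t_n$.

## 3 The Two Calculi

### 3.1 Contextual Modal Types

We recall $\lambda_{\forall[]}$ from [10], adding arithmetic:

$$T::=\mathsf{nat}\mid T\to T\mid[C\vdash T]\mid\forall\gamma.T$$

$$P,Q,U::=x\mid\lambda x^T.P\mid P\,Q\mid\mathbf{quo}\langle\Delta\rangle P\mid\mathbf{unq}_kP[\theta]\mid\Lambda\gamma.P\mid P@C\mid\bar i\mid\mathsf{succ}\,P\mid\mathsf{iter}(P;x^T.U;Q).$$

A *context* $C$ is a list of types and context variables, and $\bullet$ is the empty list. A *named context* is a list of declarations $x:T$, declarations $\mathbf x:\gamma$ of *series variables*, and locks. For lock-free $\Delta$, we write $\mathsf{dom}\,\Delta$ for its list of variables and $\mathsf{rg}\,\Delta$ for its context.

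Only the *local* variables, those after the last lock, may be used. An explicit substitution $\theta:C$ has a term for each type in $C$ and a local series variable for each context variable. The modal rules are

$$\frac{\Gamma,\mathsf{lock},\Delta\vdash P:T}{\Gamma\vdash\mathbf{quo}\langle\Delta\rangle P:[\mathsf{rg}\,\Delta\vdash T]}\qquad\frac{\Gamma\vdash P:[C\vdash T]\qquad\Gamma,\Gamma'\vdash\theta:C}{\Gamma,\Gamma'\vdash\mathbf{unq}_kP[\theta]:T}$$

where $\Delta$ has no lock and $\Gamma'$ has $k$ locks. The quantifier has the rules of System F. The iterator has type $T$ if $P:\mathsf{nat}$, $Q:T$, and $U:T$ under $x:T$.

Reduction is the compatible closure of

$$(\lambda x.P)Q\to P[x:=Q],\qquad(\Lambda\gamma.P)@C\to P[\gamma:=C],$$

$$\mathbf{unq}_k(\mathbf{quo}\langle\Delta\rangle P)[\theta]\to P[\mathsf{lock}_k,\mathsf{dom}\,\Delta:=\theta],$$

$$\mathsf{succ}\,\bar i\to\overline{i+1},\qquad\mathsf{iter}(\bar i;x.U;Q)\to U^i(Q),$$

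where $U^0(Q)=Q$ and $U^{i+1}(Q)=U[x:=U^i(Q)]$. The substitution $\mathsf{lock}_k$ replaces one lock by $k$ locks and adjusts the unquotes that cross it. The substitution $\gamma:=C$ also expands each series variable of $\gamma$ into fresh variables for $C$. The calculus $\lambda_{[]}$ is the fragment without context variables.

The *level* of a subterm is the number of locks in its named context. A redex is a *stage-0 redex* if its abstraction, numeral or quote has level $0$. We write $\to_0$ for the contraction of such a redex.

For the calculus without arithmetic, Lemmas 3–4 and Theorems 1–3 of [10] state that substitution, context substitution and reduction preserve typing, and that reduction of typed terms is strongly normalizing and confluent.

**Lemma 1.** These properties hold with arithmetic. Moreover, every typed term has a unique $\to_0$-normal form.

A closed term $P$ *generates* a closed term $P'$, written $P\Downarrow P'$, if $P\to_0^*\mathbf{quo}\langle\bullet\rangle P'$. Such a quote is $\to_0$-normal, so $P'$ is unique. We abbreviate $\mathbf{unq}_0P[\theta]$, which runs $P$, to $P\cdot\theta$.

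Closed terms of the same type are *contextually equivalent*, written $P\simeq P'$, if $\mathcal K[P]=_\beta\mathcal K[P']$ for every term with a hole $\mathcal K$ that makes them closed terms of type $\mathsf{nat}$. The hole may lie inside quotes.

### 3.2 Linear-Time Temporal Types

The syntax of $\lambda_\bigcirc$ is

$$A,B::=\mathsf{nat}\mid A\to B\mid\bigcirc A$$

$$M,N,F::=x\mid\lambda x^A.M\mid M\,N\mid\mathsf{next}\,M\mid\mathsf{prev}\,M\mid\bar i\mid\mathsf{succ}\,M\mid\mathsf{iter}(M;x^A.F;N).$$

Judgments $\Gamma\vdash_nM:A$ and declarations $x:^nA$ carry a level $n\ge0$. A variable is used at the level at which it is bound. Only two rules change the level:

$$\frac{\Gamma\vdash_{n+1}M:A}{\Gamma\vdash_n\mathsf{next}\,M:\bigcirc A}\qquad\frac{\Gamma\vdash_nM:\bigcirc A}{\Gamma\vdash_{n+1}\mathsf{prev}\,M:A}$$

Reduction consists of $\mathsf{prev}(\mathsf{next}\,M)\to M$ and the rules for functions and arithmetic above. A redex is a stage-0 redex if its abstraction, numeral or $\mathsf{next}$ has level $0$.

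A *program* is a closed term of level $0$. We write $M\Downarrow N$ if $M\to_0^*\mathsf{next}\,N$ and $N$ has no subterm of level $0$. Lowering all levels by one makes $N$ a program. The next lemma is a form of Davies' time-ordered normalization [3].

**Lemma 2.** A program of type $\bigcirc A$ generates exactly one program. A program of type $\mathsf{nat}$ reduces by $\to_0$ to exactly one numeral.

Thus a program of type $\bigcirc^m\mathsf{nat}$ yields a numeral, its *outcome*, after $m+1$ stages. Programs of the same type satisfy $M\simeq N$ if $\mathcal K[M]$ and $\mathcal K[N]$ have the same outcome whenever they are programs of such a type.

Let $\mathsf{ht}(A)$ be the maximal nesting of $\bigcirc$ in $A$. A term has *height at most $L$* if $n+\mathsf{ht}(A)\le L$ for every judgment and declaration of level $n$ and type $A$ in its derivation. Every term has finite height, and reduction preserves the bound. The definition of $\simeq$ places no bound on the height of $\mathcal K$.

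## 4 Embedding All Levels

### 4.1 Translation of Types and Terms

A *world* of height $h$ is a tuple $W=(W_1,\dots,W_h)$ of contexts, one for each future level. We write $VW$ for componentwise concatenation, $\varepsilon$ for a world of empty contexts, and $C::W$ for adding a first component. A tuple $\vec\gamma$ of $h$ context variables is a world. The notations $\forall\vec\gamma$, $\Lambda\vec\gamma$ and $P@W$ stand for $h$ successive operations.

For $\mathsf{ht}(A)\le h$ and fresh $\vec\gamma$, define

$$⟦\mathsf{nat}⟧_W=\mathsf{nat},\qquad ⟦\bigcirc A⟧_{C::W}=[C\vdash ⟦A⟧_W],$$

$$⟦A\to B⟧_W=⟦A⟧^\forall_W\to ⟦B⟧_W,\qquad ⟦A⟧^\forall_W=\forall\vec\gamma.⟦A⟧_{W\vec\gamma}.$$

Substituting for a context variable in $⟦A⟧_W$ amounts to substituting in $W$.

Fix $L$, and consider terms of height at most $L$. An *environment* $\Xi$ is a list of entries $x:^jT$ and $\mathbf x:^j\gamma$ with $j\le L$. Let $\Xi_j$ be the named context of its level-$j$ entries, and put

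$$W^n(\Xi)=(\mathsf{rg}\,\Xi_{n+1},\dots,\mathsf{rg}\,\Xi_L).$$

We say that $\Xi$ *fits* $\Gamma$ if, for each $x:^jA$ in $\Gamma$, it has the form $\Xi',\,x:^j⟦A⟧^\forall_{W^j(\Xi')},\,\Xi''$. Its other entries are arbitrary.

In the following clauses, $T=⟦A⟧^\forall_{W^n(\Xi)}$, and the variables $\gamma_j$ and $\mathbf x_j$ are fresh.

$$\begin{aligned}
⟦x⟧^n_\Xi&=x@W^n(\Xi'')\qquad\text{if }\Xi=\Xi',x:^nT',\Xi''\\
⟦\lambda x^A.M⟧^n_\Xi&=\lambda x^T.⟦M⟧^n_{\Xi,x:^nT}\\
⟦M\,N⟧^n_\Xi&=⟦M⟧^n_\Xi\;⟦N⟧^{n,\forall}_\Xi\\
⟦\mathsf{next}\,M⟧^n_\Xi&=\mathbf{quo}\langle\Xi_{n+1}\rangle ⟦M⟧^{n+1}_\Xi\\
⟦\mathsf{prev}\,M⟧^{n+1}_\Xi&=\mathbf{unq}_1⟦M⟧^n_\Xi[\mathsf{dom}\,\Xi_{n+1}]\\
⟦\bar i⟧^n_\Xi&=\bar i\\
⟦\mathsf{succ}\,M⟧^n_\Xi&=\mathsf{succ}\,⟦M⟧^n_\Xi\\
⟦\mathsf{iter}(M;x^A.F;N)⟧^n_\Xi&=\mathsf{iter}\big(⟦M⟧^n_\Xi;\,x^T.⟦F⟧^{n,\forall}_{\Xi,x:^nT};\,⟦N⟧^{n,\forall}_\Xi\big)@\varepsilon\\[1ex]
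⟦N⟧^{n,\forall}_\Xi&=\Lambda\gamma_{n+1}\dots\gamma_L.\,⟦N⟧^n_{\Xi,\,\mathbf x_{n+1}:^{n+1}\gamma_{n+1},\dots,\,\mathbf x_L:^L\gamma_L}
\end{aligned}$$

For $L=1$ and without arithmetic, this is the translation of [10].

**Theorem 1 (Preservation of Types).** If $\Gamma\vdash_nM:A$ and $\Xi$ fits $\Gamma$, then

$$\Xi_0,\mathsf{lock},\dots,\mathsf{lock},\Xi_n\ \vdash\ ⟦M⟧^n_\Xi:⟦A⟧_{W^n(\Xi)}.$$

In the same named context, $⟦M⟧^{n,\forall}_\Xi$ has type $⟦A⟧^\forall_{W^n(\Xi)}$.

*Proof.* We use induction on $M$. The second claim follows from the first, because the fresh entries have levels above $n$ and do not enter the named context.

For a variable, use $W^n(\Xi)=W^n(\Xi')W^n(\Xi'')$. For abstraction and iteration, an entry of level $n$ leaves $W^n$ unchanged. Arguments and iterated values are typed by the second claim. For $\mathsf{next}$ and $\mathsf{prev}$, use $W^n(\Xi)=\mathsf{rg}\,\Xi_{n+1}::W^{n+1}(\Xi)$. ∎

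**Lemma 3 (Instantiation).** If $\Theta$ has no entries of levels $1,\dots,n$, then contracting the outer context applications reduces $⟦N⟧^{n,\forall}_\Xi@W^n(\Theta)$ to $⟦N⟧^n_{\Xi,\Theta}$.

For a program $M$, we write $⟦M⟧_W$ and $⟦M⟧^\forall_W$ for its translations under an environment $\Xi$ of fresh entries with $\Xi_0=\bullet$ and $W^0(\Xi)=W$.

### 4.2 Guards

A *projection* $\rho:W\to V$ selects in each $W_j$ a block of consecutive items equal to $V_j$. It acts on lists of variables or terms by selecting the same positions.

For $P:⟦A⟧_{VW}$ we define the *guard* $G^\rho_A(P):⟦A⟧_W$. If the worlds have height $0$, it is $P$. Otherwise,

$$\begin{aligned}
G^\rho_{\mathsf{nat}}(P)&=P,\\
G^{\rho_1::\rho}_{\bigcirc A}(P)&=\mathbf{quo}\langle\vec x:W_1\rangle\,G^\rho_A(\mathbf{unq}_1P[\rho_1\vec x,\vec x]),\\
G^\rho_{A\to B}(P)&=\lambda a^{⟦A⟧^\forall_W}.\,G^\rho_B(P\,\widehat a),\qquad\text{where }\widehat Q=\Lambda\vec\gamma.\,G^\pi_A(Q@VW\vec\gamma).
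\end{aligned}$$

Here $\pi:VW\vec\gamma\to W$ selects the displayed copy of $W$.

The typing follows by induction on $A$. In the last clause, $a@VW\vec\gamma$ has type $⟦A⟧_{W(VW\vec\gamma)}$, so $\widehat a$ has type $⟦A⟧^\forall_{VW}$, as $P$ requires. The same induction shows that $P$ occurs once in its guard, at the level of the whole guard, and that the guard adds no subterm of lower level.

For closed terms and worlds, reduction gives

$$\begin{aligned}
G^{\rho_1::\rho}_{\bigcirc A}(P)\cdot\theta&=_\beta G^\rho_A(P\cdot(\rho_1\theta,\theta)),\\
G^\rho_{A\to B}(P)\,Q&=_\beta G^\rho_B(P\,\widehat Q),\\
\widehat Q@Z&=_\beta G^\pi_A(Q@VWZ).
\end{aligned}\tag{1}$$

**Definition 1 (The Embedding).** For a program $M:A$, let

$$M^\sharp_W=G^{!}_A(⟦M⟧_W),\qquad M^\sharp=\Lambda\vec\gamma.\,M^\sharp_{\vec\gamma}\ :\ ⟦A⟧^\forall_\varepsilon,$$

where $!$ is the projection onto $\varepsilon$.

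The term $M^\sharp$ is the form used for linking, and its instance $M^\sharp_\varepsilon$ is the form that is executed.

### 4.3 Staged Execution

**Theorem 2 (Preservation of Generated Code).** Let $M$ be a program of height at most $L$.

1. If $M\to_0M'$, then $⟦M⟧_W\to_0^+⟦M'⟧_W$.
2. If $M\Downarrow N$, then $⟦M⟧_\varepsilon\Downarrow ⟦N⟧_\varepsilon$ and $M^\sharp_\varepsilon\Downarrow N^\sharp_\varepsilon$, where $N$ is translated with bound $L-1$.
3. If $L=0$, then $M^\sharp_\varepsilon=⟦M⟧_\varepsilon=M$.

*Proof.* (1) Each source subterm is translated once, at its own level, so it suffices to consider the redex. For $x$ and $N$ of level $0$, we have

$$⟦F⟧^0_{\Xi,x:^0T}[x:=⟦N⟧^{0,\forall}_\Xi]\ \to_0^*\ ⟦F[x:=N]⟧^0_\Xi,\tag{2}$$

and likewise with $⟦F⟧^{0,\forall}$. Indeed, an occurrence of $x$ under the environment $\Xi,x:^0T,\Theta$ becomes $⟦N⟧^{0,\forall}_\Xi@W^0(\Theta)$. By Lemma 3, this reduces at level $0$ to $⟦N⟧^0_{\Xi,\Theta}$. No other part of the translation reads the entry for $x$.

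This handles function redexes. An iterator contracts in one step, and $i$ uses of (2) turn the result into $⟦F^i(N)⟧^{0,\forall}_\Xi@\varepsilon$, to which Lemma 3 applies. A redex $\mathsf{prev}(\mathsf{next}\,N)$ becomes

$$\mathbf{unq}_1(\mathbf{quo}\langle\Xi_1\rangle ⟦N⟧^1_\Xi)[\mathsf{dom}\,\Xi_1]\ \to_0\ ⟦N⟧^1_\Xi.$$

The successor is immediate.

(2) By (1), $⟦M⟧_\varepsilon\to_0^*\mathbf{quo}\langle\bullet\rangle ⟦N⟧^1_\bullet$. Since $N$ has no subterm of level $0$, the body is the level-0 translation of $N$ with bound $L-1$. Furthermore,

$$M^\sharp_\varepsilon=\mathbf{quo}\langle\bullet\rangle\,G^!_A(\mathbf{unq}_1⟦M⟧_\varepsilon[\bullet]).$$

Here $⟦M⟧_\varepsilon$ has level $0$. Reducing it and contracting the unquote gives $\mathbf{quo}\langle\bullet\rangle N^\sharp_\varepsilon$.

(3) All tuples of context abstractions and applications are empty, and the guard is the identity. ∎

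## 5 Parametricity and Full Abstraction

The guards cannot be omitted, even for two levels.

**Proposition 1.** For $L=1$, there are programs $M_1\to_\beta M_2$ with $⟦M_1⟧_\varepsilon\not\simeq ⟦M_2⟧_\varepsilon$.

*Proof.* Let $B$ be the type of the terms $H_i$ of Section 2.1, and put $M_i=\lambda k^{B\to\bigcirc\mathsf{nat}}.\,k\,H_i$. Define

$$\begin{aligned}
X&=\Lambda\delta.\,\mathbf{quo}\langle\mathbf x{:}\gamma,x{:}\mathsf{nat},\mathbf y{:}\delta\rangle\,x,\\
U&=\Lambda\delta.\lambda u.\,\mathbf{quo}\langle\mathbf x{:}\gamma,x{:}\mathsf{nat},\mathbf y{:}\delta\rangle\,\mathbf{unq}_1(u@\bullet)[\mathbf x,\bar1,\mathbf y],\\
K&=\Lambda\gamma.\lambda h.\,\mathbf{quo}\langle\mathbf x{:}\gamma\rangle\,\mathbf{unq}_1((h@\mathsf{nat})\,U\,X)[\mathbf x,\bar0],
\end{aligned}$$

with $u:\forall\delta'.[\gamma,\mathsf{nat},\delta,\delta'\vdash\mathsf{nat}]$ and $h:⟦B⟧^\forall_\gamma$.

In $⟦M_i⟧_\varepsilon K$, the variable $\gamma$ is instantiated to $\bullet$. The subterm $(h@\mathsf{nat})\,U\,X$ then reduces to $\mathbf{quo}\langle x{:}\mathsf{nat}\rangle((\lambda y.y)\,x)$ for $i=1$, and to $\mathbf{quo}\langle x{:}\mathsf{nat}\rangle\bar1$ for $i=2$. Hence $(⟦M_i⟧_\varepsilon K)\cdot\bullet$ reduces to $\bar0$ and $\bar1$, respectively. ∎

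The proof of full abstraction uses two logical relations. The first constrains arbitrary target terms. The second describes translated terms once values have been chosen for their future variables. Guards convert between the two. In this section, closed target terms are taken modulo $=_\beta$.

### 5.1 Relational Parametricity

Let $\mathrm{Sub}(C)$ be the set of closed explicit substitutions for a closed context $C$. An assignment $\eta$ maps each context variable to two closed contexts $C,C'$ and a relation between $\mathrm{Sub}(C)$ and $\mathrm{Sub}(C')$. The relation may be empty.

**Definition 2.** The relation $E_T[\eta]$ between closed terms of the two instances of $T$ contains $(P,P')$ under the following conditions.

- At $\mathsf{nat}$, both terms equal the same numeral.
- At $S\to T$, $(PQ,P'Q')\in E_T[\eta]$ for all $(Q,Q')\in E_S[\eta]$.
- At $[C\vdash T]$, $(P\cdot\theta,P'\cdot\theta')\in E_T[\eta]$ for all $(\theta,\theta')\in E_C[\eta]$.
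- At $\forall\gamma.T$, $(P@C,P'@C')\in E_T[\eta,\gamma\mapsto R]$ for all closed $C,C'$ and all $R\subseteq\mathrm{Sub}(C)\times\mathrm{Sub}(C')$.

Here $E_C[\eta]$ relates lists piece by piece, using $E_T[\eta]$ for an item $T$ and $\eta(\gamma)$ for an item $\gamma$.

**Lemma 4 (Parametricity).**

1. Every closed term is related to itself. In particular, a closed term of type $\mathsf{nat}$ equals a unique numeral, its *outcome*.
2. Related closed terms of a closed type are contextually equivalent.
3. Replacing a subterm $P$ of function type by $\lambda a.P\,a$ does not change outcomes.

A *world relation* $\mathcal R$ between closed worlds $V,V'$ is a tuple of relations $\mathcal R_j\subseteq\mathrm{Sub}(V_j)\times\mathrm{Sub}(V'_j)$. The product $\mathcal{RS}$ relates concatenations of related lists.

We write $E_A[\mathcal R]$ and $E^\forall_A[\mathcal R]$ for the relations at $⟦A⟧_{\vec\gamma}$ and $⟦A⟧^\forall_{\vec\gamma}$ under $\vec\gamma\mapsto\mathcal R$. Thus $(Q,Q')\in E^\forall_A[\mathcal R]$ means that $(Q@Z,Q'@Z')\in E_A[\mathcal{RS}]$ for every world relation $\mathcal S$ between any $Z$ and $Z'$.

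### 5.2 Finite Approximations

In both calculi, the term

$$\mathsf{iter}(X;\ g.\,\lambda y_0\dots y_k.\,g\,y_1\cdots y_k\,y_k;\ \lambda y_0\dots y_k.\,y_0)\ Y_0\cdots Y_k$$

selects the number $Y_{\min(i,k)}$ when $X$ is $\bar i$. So finite case distinctions are definable. Let $\mathsf{min}_k(X)$ be the instance with $Y_j=\bar j$.

**Lemma 5 (Continuity).** Take a closed target term of type $\mathsf{nat}$, or a source program of type $\bigcirc^m\mathsf{nat}$, and mark some subterms of type $\mathsf{nat}$. For all sufficiently large $k$, applying $\mathsf{min}_k$ to the marked subterms leaves the outcome unchanged.

The *rank* of a source type counts the stages before its result:

$$r(\mathsf{nat})=0,\qquad r(A\to B)=r(B),\qquad r(\bigcirc A)=r(A)+1.$$

Put $|\mathsf{nat}|=\mathbb N$ and $|{\bigcirc A}|=|A|$. Let $|A\to B|$ consist of all functions $|A|\to|B|$ if $r(A)\le r(B)$, and of the constant functions otherwise. Given values $e$ for the variables, interpret a term as $|M|e$ in the usual way, with $\mathsf{next}$ and $\mathsf{prev}$ as identities.

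**Lemma 6.** If $\Gamma\vdash_nM:A$, then $|M|e\in|A|$. Reduction preserves denotations, and the outcome of a program is its denotation.

For $k\ge1$, define the *truncation* $\lfloor\cdot\rfloor_k$ on $|A|$ by

$$\lfloor i\rfloor_k=\min(i,k),\qquad\lfloor f\rfloor_k(b)=\lfloor f(\lfloor b\rfloor_k)\rfloor_k,$$

using the same map at $\bigcirc A$ as at $A$. By induction, it is idempotent and has a finite image $D^k_A$.

**Lemma 7 (Definability).** Every element of $D^k_A$ is denoted by a program of height at most $\mathsf{ht}(A)$.

**Lemma 8.** For programs $M,N:A$, we have $M\simeq N$ if and only if $\lfloor|M|\rfloor_k=\lfloor|N|\rfloor_k$ for all $k$.

### 5.3 Realizability at a Point

A *point* of a closed world $W$ of height $h$ is a tuple $w=(\theta_1,\dots,\theta_m)$ with $m\le h$ and $\theta_j\in\mathrm{Sub}(W_j)$. Its length is $\ell(w)=m$. For points $w$ of $W$ and $z$ of $Z$ with $\ell(w)\ge\ell(z)$, the point $wz$ of $WZ$ is obtained by cutting $w$ to the length of $z$ and concatenating componentwise.

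**Definition 3.** For closed $P:⟦A⟧_W$, $a\in|A|$ and $\ell(w)=r(A)$, the relation $P\Vdash_wa$, read "$P$ realizes $a$ at $w$", is defined as follows.

- At $\mathsf{nat}$, it means $P=\bar a$.
- At $\bigcirc A$, $P\Vdash_{\theta::w}a$ means $P\cdot\theta\Vdash_wa$.
- At $A\to B$, $P\Vdash_wf$ means that $Q\Vdash^\forall_wb$ implies $PQ\Vdash_wf(b)$.

For closed $Q:⟦A⟧^\forall_W$ and $w$ of any length, $Q\Vdash^\forall_wb$ always holds if $\ell(w)<r(A)$. Otherwise it means that $Q@Z\Vdash_{wz}b$ for every closed $Z$ and every point $z$ of $Z$ of length $r(A)$.

Note that $\Vdash^\forall_w$ is preserved when $w$ is shortened.

**Lemma 9 (Basic Lemma).** For every program $M$ and closed world $W$, we have $⟦M⟧_W\Vdash_w|M|$ and $⟦M⟧^\forall_W\Vdash^\forall_w|M|$ at all points for which these relations are defined.

By Lemmas 7 and 9, every element of $D^k_A$ has a $\Vdash^\forall$-realizer at every point.

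**Lemma 10.**

1. If $P\Vdash_wa$, $P'\Vdash_wa'$ and $\lfloor a\rfloor_k\ne\lfloor a'\rfloor_k$, then $P\not\simeq P'$. In particular, a term realizes at most one element of $D^k_A$ at a given point.
2. If $P\Vdash_{(\rho w)w}a$, then $G^\rho_A(P)\Vdash_wa$. If $Q\Vdash^\forall_wa$, then $\widehat Q\Vdash^\forall_{(\rho w)w}a$.

Fix $k$. Let $w,w'$ be points of equal length, possibly of different worlds. We introduce two relations at $(w,w')$.

- $P\doteq P'$ if there is $a\in D^k_A$ with $P\Vdash_wa$ and $P'\Vdash_{w'}a$.
- $P\sim P'$ if there are $a,a'$ with $P\Vdash_wa$, $P'\Vdash_{w'}a'$ and $\lfloor a\rfloor_k=\lfloor a'\rfloor_k$.

Define $\doteq^\forall$ and $\sim^\forall$ in the same way from $\Vdash^\forall$. An *extension* of $(w,w')$ for $A$ is a pair $(wz,w'z')$, where $z,z'$ are points of length $r(A)$ of some closed worlds $Z,Z'$. Extensions exist exactly when $\ell(w)\ge r(A)$.

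**Lemma 11.** The following hold at $(w,w')$.

1. If $Q\sim^\forall Q'$, then $Q@Z\sim Q'@Z'$ at every extension.
2. If $P\sim P'$ and $Q\doteq^\forall Q'$, then $PQ\sim P'Q'$.
3. If $Q@Z\doteq Q'@Z'$ at every extension, then $Q\doteq^\forall Q'$.
4. If $P,P'$ are functions and $PQ\doteq P'Q'$ whenever $Q\sim^\forall Q'$, then $P\doteq P'$.

### 5.4 Full Abstraction

The *bounded guard* $\bar G^\rho_A$ is defined by $\bar G^\rho_{\mathsf{nat}}(P)=\mathsf{min}_k(P)$ and by the clauses of $G$ for $\bigcirc$ and $\to$. We use these clauses at height $0$ too. Equations (1) hold for $\bar G$, with $\widehat Q$ formed from $\bar G$.

Two points of equal length are $\mathcal R$-related if their components are. For points $w,w'$ of length $m$, let $\{w,w'\}$ be the world relation whose $j$-th component is $\{(w_j,w'_j)\}$ for $j\le m$ and is empty for $j>m$.

**Lemma 12 (Guard Lemma).** Let $\rho:W\to V$ and $\rho':W'\to V'$ be projections between closed worlds. Let $P:⟦A⟧_{VW}$ and $P':⟦A⟧_{V'W'}$ be closed.

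- **(a)** Let $w,w'$ be points of $W,W'$ of length $r(A)$, and let $\rho w,\rho'w'$ be $\mathcal R$-related. If $(P,P')\in E_A[\mathcal R\{w,w'\}]$, then $\bar G^\rho_A(P)\doteq\bar G^{\rho'}_A(P')$ at $(w,w')$.
- **(b)** Let $\mathcal S$ relate $W$ and $W'$. If $P\sim P'$ at $((\rho w)w,(\rho'w')w')$ for all $\mathcal S$-related $w,w'$ of length $r(A)$, then $(\bar G^\rho_A(P),\bar G^{\rho'}_A(P'))\in E_A[\mathcal S]$.

*Proof.* We prove both parts by induction on the type, using equations (1) throughout.

*Case $\mathsf{nat}$.* In (a), both terms are $\bar i$, and both guards realize $\min(i,k)$. In (b), the empty points are related, so the terms are numerals with the same truncation.

*Case $\bigcirc A$.* In (a), let $\theta,\theta'$ be the first components of $w,w'$. The lists $(\rho_1\theta,\theta)$ and $(\rho'_1\theta',\theta')$ are related by the first component of $\mathcal R\{w,w'\}$. Run $P,P'$ on them and apply (a) for $A$ to the remaining components.

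In (b), take $(\theta,\theta')\in\mathcal S_1$. Prefixing these to related points of the remaining worlds gives $\mathcal S$-related points. So (b) for $A$ applies to $P\cdot(\rho_1\theta,\theta)$ and $P'\cdot(\rho'_1\theta',\theta')$, as required.

*Case $A\to B$, part (a).* Let $Q\sim^\forall Q'$ at $(w,w')$. We claim that

$$(\widehat Q,\widehat{Q'})\in E^\forall_A[\mathcal R\{w,w'\}].$$

Take $\mathcal S$ between $Z,Z'$, and points $q,q'$ of length $r(A)$ related by $\mathcal R\{w,w'\}\mathcal S$. The middle factor forces $r(A)\le\ell(w)$, and forces $\pi q,\pi'q'$ to be prefixes of $w,w'$. Hence $((\pi q)q,(\pi'q')q')$ is an extension of $(w,w')$. Lemma 11(1) gives $Q@VWZ\sim Q'@V'W'Z'$ there, and (b) for $A$ proves the claim.

It follows that $(P\widehat Q,P'\widehat{Q'})\in E_B[\mathcal R\{w,w'\}]$. Part (a) for $B$ gives $\bar G^\rho_B(P\widehat Q)\doteq\bar G^{\rho'}_B(P'\widehat{Q'})$. Lemma 11(4) completes this part.

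*Case $A\to B$, part (b).* Let $(Q,Q')\in E^\forall_A[\mathcal S]$. Take $\mathcal S$-related $w,w'$ of length $r(B)$, and put $u=(\rho w)w$ and $u'=(\rho'w')w'$. We claim that $\widehat Q\doteq^\forall\widehat{Q'}$ at $(u,u')$.

Let $(q,q')=(uz,u'z')$ be an extension. Instantiating the hypothesis on $Q,Q'$ with $\{q,q'\}$ gives

$$(Q@VWZ,\ Q'@V'W'Z')\in E_A[\mathcal S\{q,q'\}].$$

The points $\pi q,\pi'q'$ are prefixes of $w,w'$, so they are $\mathcal S$-related. Part (a) for $A$ gives $\widehat Q@Z\doteq\widehat{Q'}@Z'$ at $(q,q')$, and Lemma 11(3) proves the claim.

By Lemma 11(2), $P\widehat Q\sim P'\widehat{Q'}$ at $(u,u')$. Since $w,w'$ were arbitrary, (b) for $B$ puts the guards of these terms in $E_B[\mathcal S]$. ∎

**Theorem 3 (Full Abstraction).** Let $M,N:A$ be programs of height at most $L$. Then

$$M\simeq N\iff M^\sharp\simeq N^\sharp\iff M^\sharp_\varepsilon\simeq N^\sharp_\varepsilon.$$

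*Proof.* We first prove a general statement. Let $a,a'\in|A|$ have equal truncations for every $k$. Let $Q,Q':⟦A⟧^\forall_\varepsilon$ satisfy $Q@W\Vdash_wa$ and $Q'@W\Vdash_wa'$ for all closed $W$ and all $w$ of length $r(A)$. Then

$$\Lambda\vec\gamma.\,G^!_A(Q@\vec\gamma)\ \simeq\ \Lambda\vec\gamma.\,G^!_A(Q'@\vec\gamma).\tag{3}$$

With $\bar G$ in place of $G$, the two sides are related for every $k$ by Lemma 12(b). They are therefore equivalent by Lemma 4(2). Now $\bar G$ arises from $G$ by $\eta$-expansions at height $0$, followed by insertions of $\mathsf{min}_k$. For any fixed $\mathcal K$, Lemmas 4(3) and 5 show that these changes preserve both outcomes when $k$ is large. This proves (3).

Suppose $M\simeq N$. By Lemmas 8 and 9, statement (3) applies to $⟦M⟧^\forall_\varepsilon$ and $⟦N⟧^\forall_\varepsilon$. By Lemma 3, its conclusion is $M^\sharp\simeq N^\sharp$. Applying both terms to $\varepsilon$ shows that this implies $M^\sharp_\varepsilon\simeq N^\sharp_\varepsilon$.

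Finally, suppose $M^\sharp_\varepsilon\simeq N^\sharp_\varepsilon$. By Lemmas 9 and 10(2), these terms realize $|M|$ and $|N|$ at the unique point of $\varepsilon$ of length $r(A)$. Lemma 10(1) shows that all truncations of $|M|$ and $|N|$ agree, so $M\simeq N$ by Lemma 8. ∎

In particular, $\beta\eta$-conversion at any level is preserved up to $\simeq$. The guards also respect separate compilation. Define

$$\mathsf{link}(Q,Q')=\Lambda\vec\gamma.\,(Q@\vec\gamma)(\Lambda\vec\delta.\,Q'@\vec\gamma\vec\delta).$$

**Corollary 1.** For programs $M:A\to B$ and $N:A$,

$$\mathsf{link}(⟦M⟧^\forall_\varepsilon,⟦N⟧^\forall_\varepsilon)\to_0^*⟦MN⟧^\forall_\varepsilon\qquad\text{and}\qquad\mathsf{link}(M^\sharp,N^\sharp)\simeq(MN)^\sharp.$$

*Proof.* The first claim follows from Lemma 3. For the second, put $Q_W=\Lambda\vec\delta.\,N^\sharp@W\vec\delta$. The linked term is $\beta$-equal to $\Lambda\vec\gamma.\,G^!_B(⟦M⟧_{\vec\gamma}\,\widehat{Q_{\vec\gamma}})$. By Lemmas 9 and 10(2), both $Q_W$ and $\widehat{Q_W}$ realize $|N|$ at every point of a closed $W$. Hence $⟦M⟧_W\widehat{Q_W}$ realizes $|MN|$, and (3) applies. ∎

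## 6 Necessity of Polymorphic Contexts

Recall the terms $t_n$ of Section 2.3. Let $D=\bigcirc((\tau\to\tau)\to\tau)\to(\bigcirc\mathsf{nat}\to\bigcirc\mathsf{nat})\to\bigcirc\tau$, and define the two-level programs

$$\begin{aligned}
\mathit{base}&=\lambda g.\lambda c.\,\mathsf{next}(\lambda y.\,\mathsf{prev}(c\,(\mathsf{next}\,y))),\\
\mathit{step}&=\lambda p^D.\lambda g.\lambda c.\,\mathsf{next}\big((\mathsf{prev}\,g)\,(\lambda x.\,\mathsf{prev}(p\,g\,(\lambda u.\,c\,(\mathsf{next}(x\,(\mathsf{prev}\,u))))))\big),\\
\mathit{close}&=\lambda p^D.\,\mathsf{next}(\lambda g.\,\mathsf{prev}(p\,(\mathsf{next}\,g)\,(\lambda u.u))).
\end{aligned}$$

By induction on $n$, the term $(\mathit{step}^n\mathit{base})\,(\mathsf{next}\,g)\,c$ reduces by $\to_0$ to

$$\mathsf{next}\big(g(\lambda x_1.\cdots g(\lambda x_n.\lambda y.\,\mathsf{prev}(c\,(\mathsf{next}(x_1(\cdots(x_n\,y))))))\cdots)\big).$$

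Hence $\mathit{close}\,(\mathit{step}^n\mathit{base})\Downarrow t_n$. The single program $\lambda n.\,\mathit{close}\;\mathsf{iter}(n;p.\,\mathit{step}\,p;\mathit{base})$ therefore generates $t_n$ on input $\bar n$. By Theorem 2, its translation does the same on the translated input.

The *width* of a closed term of $\lambda_{[]}$ is the largest number of local variables that occur free in one of its $\lambda$-abstractions of positive level.

**Theorem 4.** Every closed term of $\lambda_{[]}$ that generates $t_n$ has width at least $n$. In particular, no closed term $P$ of $\lambda_{[]}$ satisfies $P\,\bar n\Downarrow t_n$ for all $n$.

The term may use any number of levels and may run the code that it builds.

*Proof.* Call an abstraction typed in $\Gamma,\mathsf{lock},\Delta$ *$k$-narrow* if it has the form $U[\vec y:=\theta]$, where

- $U$ is an abstraction typed in $\Gamma,\mathsf{lock},\vec y:C$, with $C$ of length at most $k$, and
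- $\Gamma,\mathsf{lock},\Delta\vdash\theta:C$.

A term is *$k$-bounded* if all its abstractions of positive level are $k$-narrow. A term of width $k$ is $k$-bounded. We show that its $\to_0$-normal form is too.

*Substitution.* Let $\sigma=(\sigma_0,\mathsf{lock}_j,\sigma_1)$, where $\sigma_1$ is lock-free and $j\ge1$. Then

$$U[\vec y:=\theta][\sigma]=\big(U[\sigma_0,\mathsf{lock}_j,\vec y:=\vec y]\big)[\vec y:=\theta[\sigma]].$$

Since $j\ge1$, the abstraction in parentheses still has only $\vec y$ as local variables. Thus $\sigma$ preserves $k$-narrowness.

*Contraction.* Consider a stage-0 redex with $k$-bounded components. Its contractum is formed by one substitution, or by repeated substitution in the case of an iterator. Inserted terms keep their levels, so their abstractions of positive level remain $k$-narrow. Abstractions of level $0$ in the body remain at level $0$.

An abstraction of positive level in the body receives a substitution whose last lock is $\mathsf{lock}_j$ for some $j$. We can have $j=0$ only when the redex is an $\mathbf{unq}_0$ and the abstraction moves from level $1$ to level $0$. In all other cases the previous paragraph applies. So the contractum is $k$-bounded.

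*Complete development.* Let $P^*$ be obtained by contracting all stage-0 redexes present in $P$, from the inside out. If $\vec y$ are local variables of positive level, then

$$(U[\vec y:=\theta])^*=U^*[\vec y:=\theta^*].$$

Indeed, inserting terms at positive level creates no stage-0 redex, and contraction commutes with substitution. Thus the development of a $k$-narrow abstraction is $k$-narrow.

Induction on $P$ now shows that $P^*$ is $k$-bounded whenever $P$ is. The last observation handles abstractions of positive level, the contraction argument handles stage-0 redexes, and the other cases are immediate. By Lemma 1, repeated development reaches the unique $\to_0$-normal form.

*The bound.* If $P$ has width $k$ and $P\Downarrow t_n$, then

$$\lambda y.\,x_1(\cdots(x_n\,y))=U[\vec z:=\theta]$$

with at most $k$ variables $\vec z$. Substitution avoids capture, so no inserted term contains the bound $y$. Each of the $n$ applications contains $y$ and must therefore belong to $U$. Its function part in $U$ is a variable that $\theta$ maps to $x_i$. The $x_i$ are distinct, so $k\ge n$.

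Finally, the width of $P\,\bar n$ does not depend on $n$. ∎

The next consequence makes no assumption about how types are translated.

**Corollary 2.** There is no map $M\mapsto M^\dagger$ from two-level programs to closed terms of $\lambda_{[]}$, together with closed terms $K_{A,B}$ and $R_A$, such that:

1. $(MN)^\dagger$ and $K_{A,B}\,M^\dagger N^\dagger$ have the same $\to_0$-normal form for all programs $M:A\to B$ and $N:A$;
2. $R_A\,M^\dagger\Downarrow N$ whenever $M:\bigcirc A$ and $M\Downarrow N$.

This remains true if the source programs contain no arithmetic.

*Proof.* Apply (1) repeatedly to $\mathit{close}\,(\mathit{step}^n\mathit{base})$, and then apply (2). Every $t_n$ would be generated by an applicative combination of a fixed finite set of closed terms. Such combinations have bounded width. ∎

In $\lambda_{\forall[]}$, the map $M\mapsto ⟦M⟧^\forall_\varepsilon$ has both properties, by Corollary 1 and Theorem 2.

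## 7 Related Work

*Translations of staged calculi.* Section 4.1 extends the construction of Murase et al. [10], from which we take the idea of making each argument polymorphic in extensions of its context. Murase and Maniwa [9] already use an upper bound on levels in their embedding into bounded modal logic. Kameyama et al. [6] translate a two-level language with classifiers into System F, representing code by functions. Chen et al. [2] prove preservation of generated code for two levels, in the presence of references, which we do not treat. To our knowledge, full abstraction of such an embedding and the lower bound of Section 6 are new.

*Full abstraction.* Yin, Murawski and Ong [15] give a fully abstract trace model of a contextual metalanguage; our result concerns a translation between two calculi. Type-directed wrappers are a standard device in secure compilation, and the two parts of Lemma 12 play the roles of "confine" and "protect" in [4]. Our wrappers work by duplicating contexts and need no dynamic checks. Definition 2 follows Reynolds [12]. The use of abstract types to restrict information flow appears in [14, 1]. Approximation by definable finite elements goes back to Kleene [7] and Milner [8].

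*Invariants of reduction.* Narrowness is closely related to counting the maximal free expressions of an abstraction, a notion used by Hughes [5]. The development $P^*$ is a stage-0 version of Takahashi's operation [13].

## 8 Conclusion

For any number of levels, polymorphic contexts express the programs of $\lambda_\bigcirc$ while preserving their types, their generated code and exactly their contextual equivalences. Without polymorphic contexts, even a two-level generator can be inexpressible.

Our calculi are total, and we have not proved full abstraction with general recursion or references. The translation also depends on a chosen bound on the levels. Finally, Theorem 4 does not decide whether several context variables are needed within one context.

## A Proofs of Lemmas

### A.1 Proof of Lemma 1

The substitution lemmas extend by the congruence cases, and they give subject reduction for the new rules.

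In the reducibility proof of [10, Section 5], treat $\mathsf{nat}$ as a base type and treat successors and iterators as neutral. Numerals are normal, and $\mathsf{succ}\,P$ is strongly normalizing if $P$ is. Suppose that $P,Q$ are reducible and that $U[x:=Q']$ is reducible for every reducible $Q'$. Then $U$ is strongly normalizing and every $U^i(Q)$ is reducible. A neutral term is reducible when all its reducts are, so $\mathsf{iter}(P;x.U;Q)$ is reducible by induction on the reduction lengths of $P,U,Q$. This gives strong normalization. The rules do not overlap, so Newman's lemma gives confluence.

A stage-0 contraction inserts terms at their original levels and changes at most the outermost lock. It therefore keeps level-0 subterms at level $0$, and residuals of stage-0 redexes are stage-0 redexes. Thus $\to_0$ is locally confluent, and Newman's lemma applies again. ∎

### A.2 Proof of Lemma 2

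Erase $\bigcirc$, $\mathsf{next}$ and $\mathsf{prev}$. A step $\mathsf{prev}(\mathsf{next}\,M)\to M$ shrinks the term and preserves its erasure. Every other step reduces the erasure. So reduction terminates by Lemma 1. Reduction preserves levels, and uniqueness follows as in A.1.

Consider a $\to_0$-normal term of level $0$ without free level-0 variables. We show by induction that it is a numeral, an abstraction, or $\mathsf{next}\,N$ with no level-0 subterm in $N$. An application, successor or iterator would be a redex by the induction hypothesis. In $\mathsf{next}\,N$, an outermost level-0 subterm of $N$ would be the argument of a $\mathsf{prev}$ and would have no free level-0 variable. By induction it would begin with $\mathsf{next}$, again giving a redex. ∎

### A.3 Proof of Lemma 3

Let $\Psi$ be the list of fresh series entries in the definition of $⟦N⟧^{n,\forall}_\Xi$. The contractions replace $\gamma_j$ by $\mathsf{rg}\,\Theta_j$. Every occurrence of $\mathbf x_j$ is bound by a quote, so its expansion may be named $\mathsf{dom}\,\Theta_j$.

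The translation reads $\Psi$ only through the lists $\Psi_j$ with $j\ge1$. They appear in quote binders, explicit substitutions, types of bound variables, and context arguments of variables declared in $\Xi$. In each place the contractions replace $\Psi_j$ by $\Theta_j$; for $1\le j\le n$, both lists are empty. The level-0 entries of $\Theta$ are never read.

By induction on subterms, a translation under $\Xi,\Psi,\Xi'$ therefore becomes the translation under $\Xi,\Theta,\Xi'[\vec\gamma:=W^n(\Theta)]$. Take $\Xi'$ empty. ∎

### A.4 Proof of Lemma 4

Induction on types and contexts gives

$$E_{T[\gamma:=C]}[\eta]=E_T[\eta,\gamma\mapsto E_C[\eta]].\tag{4}$$

A pair of *related closings* $\sigma,\sigma'$ of $\Gamma$ instantiates context variables according to $\eta$. It replaces ordinary variables by related closed terms, series variables by related closed lists, and every lock by $\mathsf{lock}_0$. We show by induction on typing that $\Gamma\vdash P:T$ implies $(P\sigma,P\sigma')\in E_T[\eta]$, and likewise for explicit substitutions.

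- Variables and lists are related by assumption. Abstraction extends the closings by related arguments, and application uses the definition of $E$.
- For a quote, $(\mathbf{quo}\langle\Delta\rangle P)\sigma\cdot\theta=_\beta P(\sigma,\mathsf{lock}_0,\mathsf{dom}\,\Delta:=\theta)$. Related $\theta,\theta'$ give related closings of $\Gamma,\mathsf{lock},\Delta$.
- For an unquote, $(\mathbf{unq}_kP[\theta])\sigma=P\sigma_0\cdot\theta\sigma$, where $\sigma_0$ is the restriction to the named context of $P$. Apply both induction hypotheses.
- For $\Lambda\gamma.P$, extend $\eta$. The closings stay related because $\gamma$ is not free in $\Gamma$. For $P@C$, use (4).
- Numerals and successors are immediate. For an iterator, both counts equal the same numeral, and we use induction on it.

This proves (1). For (2), run the same induction on $\mathcal K$. At the hole, the closed terms are unchanged by closings and are related by assumption. For (3), run it on the two terms, using at the changed position that $(P,P')\in E_{S\to T}[\eta]$ implies $(P,\lambda a.P'a)\in E_{S\to T}[\eta]$. ∎

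### A.5 Proof of Lemma 5

Treat the mark as a new operator on $\mathsf{nat}$ with the rule $\mathsf{mark}\,\bar i\to\bar i$. The proofs of Lemmas 1, 2 and 4 handle it exactly as they handle $\mathsf{succ}$. So the marked term reaches an outcome in finitely many steps.

Let $k$ bound the numerals in the $\mathsf{mark}$-steps used. Reading $\mathsf{mark}$ as the identity, or as $\mathsf{min}_k$, turns each such step into a possibly empty sequence of steps at the same level. All other steps are preserved. Both readings therefore have that outcome. ∎

### A.6 Proof of Lemma 6

We prove simultaneously that $|M|e\in|A|$ and that $|M|e$ depends only on the variables $x:^jB$ with $j+r(B)\le n+r(A)$.

For an abstraction of type $A\to B$ with $r(A)>r(B)$, the body does not depend on the bound variable, so the function is constant. For an application of a function of type $A\to B$, either $r(A)\le r(B)$ and both induction hypotheses apply, or the function ignores its argument. The operators $\mathsf{next}$ and $\mathsf{prev}$ preserve the sum of level and rank. The count of an iterator has rank $0$, and its other components have the rank of the result. The remaining cases are immediate.

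The equation $|M[x:=N]|e=|M|(e,x\mapsto|N|e)$ gives invariance under reduction. Lowering levels does not change denotations, which gives the claim about outcomes. ∎

### A.7 Proof of Lemma 7

We prove by induction on $A$ that each $a\in D^k_A$ is definable and has a *test*. A test is a program of type $A\to\bigcirc^{r(A)}\mathsf{nat}$, of height at most $\mathsf{ht}(A)$, that returns $1$ on $c$ if $\lfloor c\rfloor_k=a$ and returns $0$ otherwise. Programs can be used at any level by shifting.

Write $r=r(A)$ and

$$A=\bigcirc^{n_1}\big(A_1\to\bigcirc^{n_2-n_1}(A_2\to\cdots\bigcirc^{r-n_p}\mathsf{nat})\big).$$

An element of $|A|$ is a function of $p$ arguments that ignores the $i$-th argument whenever $n_i+r(A_i)>r$.

We have $\lfloor c\rfloor_k=a$ exactly when $\min(c(\vec b),k)=a(\vec b)$ for the finitely many $\vec b\in\prod_iD^k_{A_i}$. By induction each $b_i$ is definable. Applications and uses of $\mathsf{prev}$ therefore compute $c(\vec b)$ at level $r$, and finite case distinctions give the test.

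To define $a$, introduce its arguments $x_i$ with $\mathsf{next}$ and $\lambda$. Its value is given by a finite table indexed by the truncations of those $x_i$ with $n_i+r(A_i)\le r$. The tests for $A_i$ determine these truncations at level $n_i+r(A_i)$. A number $X$ is moved to the next level by

$$\mathsf{prev}\;\mathsf{iter}\big(X;\ c.\,\mathsf{next}(\mathsf{succ}(\mathsf{prev}\,c));\ \mathsf{next}\,\bar0\big).$$

Move all test results to level $r$ and select the table entry. These constructions stay within height $\mathsf{ht}(A)$. ∎

### A.8 Proof of Lemma 8

If some truncations differ, a test from A.7 distinguishes $M$ and $N$.

Conversely, define a marked expansion by

$$\xi_{\mathsf{nat}}(X)=\mathsf{mark}\,X,\qquad\xi_{\bigcirc A}(X)=\mathsf{next}\,\xi_A(\mathsf{prev}\,X),\qquad\xi_{A\to B}(X)=\lambda x.\,\xi_B(X\,\xi_A(x)).$$

Without its marks, $\xi_A(M)$ denotes $|M|$. With $\mathsf{min}_k$ in their place, it denotes $\lfloor|M|\rfloor_k$. By Lemmas 5 and 6, for fixed $\mathcal K$ and all large $k$, the outcome of $\mathcal K[M]$ is the denotation of $\mathcal K$ with $\lfloor|M|\rfloor_k$ in its hole. The same holds for $N$, so the outcomes agree. ∎

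### A.9 Proof of Lemma 9

We generalize to open terms. Let $\Gamma\vdash_nM:A$, and let $\Xi$ fit $\Gamma$ and contain no free context variables.

An *$m$-valuation* $s$ assigns a closed term of the declared type to every entry of level at most $m$. For a segment $\Xi'$ of $\Xi$ and $j\le m$, it determines the point

$$s^j(\Xi')=\big(s(\mathsf{dom}\,\Xi'_{j+1}),\dots,s(\mathsf{dom}\,\Xi'_m)\big)$$

of $W^j(\Xi')$. It *matches* $e$ if $s(x)\Vdash^\forall_{s^j(\Xi')}e(x)$ for every $x:^jB$ in $\Gamma$ with $j\le m$, where $\Xi'$ is the part of $\Xi$ before $x$. Restricting $s$ to a smaller $m$ preserves matching.

Write $Ps$ for the closing of $P$ by $s$, with all locks replaced by $\mathsf{lock}_0$. For matching $s$ and $e$, we prove:

- **(i)** if $m=n+r(A)$, then $⟦M⟧^n_\Xi s\Vdash_{s^n(\Xi)}|M|e$;
- **(ii)** if $n\le m\le L$, then $⟦M⟧^{n,\forall}_\Xi s\Vdash^\forall_{s^n(\Xi)}|M|e$.

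For each $M$, (ii) follows from (i). It is vacuous if $m<n+r(A)$. Otherwise, given $Z$ and $z$, append fresh entries for $Z$ at levels above $n$. Restrict $s$ to level $n+r(A)$ and extend it by $z$. Then apply Lemma 3 and (i).

We prove (i) by induction on $M$.

- *Variable.* Instantiate the matching condition with the world $W^n(\Xi'')$ and the point $s^n(\Xi'')$, where $\Xi''$ follows $x$.
- *Abstraction.* If $Q\Vdash^\forall_{s^n(\Xi)}b$, then $(s,x\mapsto Q)$ matches $(e,x\mapsto b)$. Apply (i) to the body.
- *Application.* Use (i) for the function and (ii) for the argument.
- *$\mathsf{next}\,N$.* Running the closed quote on $s(\mathsf{dom}\,\Xi_{n+1})$ gives $⟦N⟧^{n+1}_\Xi s$. Apply (i) with the same $m$.
- *$\mathsf{prev}\,N$ at level $n+1$.* Its closing is $(⟦N⟧^n_\Xi s)\cdot s(\mathsf{dom}\,\Xi_{n+1})$. Again apply (i) with the same $m$.
- *Iterator.* Apply (i) to the count, with $s$ restricted to level $n$, to obtain the correct numeral. By (ii), the initial value is a $\Vdash^\forall$-realizer, and the body sends a $\Vdash^\forall$-realizer of $b$ to one of $|F|(e,x\mapsto b)$. Use induction on the numeral and instantiate the result at $\varepsilon$.
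- *Numerals and successors.* These are immediate.

For a program, take $\Xi$ to consist of fresh entries for $W$, and take $s$ from $w$. ∎

### A.10 Proof of Lemma 10

(1) We use induction on the type. At $\mathsf{nat}$, the numerals differ. At $\bigcirc A$, run both terms on the first component of $w$. At $A\to B$, there is $b\in D^k_A$ with $\lfloor a(b)\rfloor_k\ne\lfloor a'(b)\rfloor_k$. Apply both terms to a realizer of $b$. Taking $P'=P$ gives uniqueness.

(2) At height $0$ there is nothing to prove. Otherwise we use induction on $A$.

The second claim follows from the first at the same type. It is vacuous if $\ell(w)<r(A)$. Otherwise let $q=((\rho w)w)z$ have length $r(A)$. Then $(\pi q)q=wq$, so $Q@VWZ\Vdash_{(\pi q)q}a$. The first claim and equations (1) give $\widehat Q@Z\Vdash_qa$.

The first claim is immediate at $\mathsf{nat}$, and follows at $\bigcirc A$ from equations (1) and the induction hypothesis. At $A\to B$, let $Q\Vdash^\forall_wb$. The second claim for $A$ gives $P\widehat Q\Vdash_{(\rho w)w}a(b)$. Now apply the first claim for $B$. ∎

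### A.11 Proof of Lemma 11

(1) This is immediate from the definition of $\Vdash^\forall$.

(2) Let $P,P'$ realize $f,f'$ with equal truncations, and let $Q,Q'$ realize $b\in D^k_A$. The applications realize $f(b)$ and $f'(b)$. Since $\lfloor b\rfloor_k=b$, we have

$$\lfloor f(b)\rfloor_k=\lfloor f\rfloor_k(b)=\lfloor f'\rfloor_k(b)=\lfloor f'(b)\rfloor_k.$$

(3) If $\ell(w)<r(A)$, any element of $D^k_A$ will do. Otherwise, by Lemma 10(1), $Q@Z$ realizes a unique $a(Z,z)\in D^k_A$ at $wz$, and $Q'@Z'$ realizes a unique $a'(Z',z')\in D^k_A$ at $w'z'$. The hypothesis says that $a(Z,z)=a'(Z',z')$ for all independent choices of the two arguments. Thus all these elements coincide.

(4) Let the function type be $A\to B$. For each $b\in D^k_A$, choose realizers $Q_b$ at $w$ and $Q'_b$ at $w'$. Let $g(b)\in D^k_B$ be the element realized by both $PQ_b$ and $P'Q'_b$. Define $f(c)=g(\lfloor c\rfloor_k)$.

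Suppose $Q\Vdash^\forall_wc$, and put $b=\lfloor c\rfloor_k$. Then $Q\sim^\forall Q'_b$, so $PQ\doteq P'Q'_b$. By uniqueness, $PQ\Vdash_wf(c)$. The same argument applies to $P'$.

It remains to check that $f\in D^k_{A\to B}$. If $r(A)>r(B)=\ell(w)$, then any one $Q_b$ realizes every $c$, so uniqueness forces $f$ to be constant. Hence $f\in|A\to B|$ in all cases, and $\lfloor f\rfloor_k=f$ by construction. Both $P$ and $P'$ realize $f$. ∎
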